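\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}

\title{A short proof of the $L^{1}$ ergodic theorem\\
with prime divisor weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{{\it Mathematics Subject Classification:}
Primary: 37A30; Secondary: 11A25, 11N37.\newline\indent
{\it Keywords:} Weighted ergodic averages, Birkhoff's theorem,
prime divisor functions.}}

\begin{abstract}
Let $g(n)$ count the prime factors of $n$, with or without multiplicity.
Buczolich proved that if $\tau$ is an ergodic transformation of a
probability space $(X,\cA,\mu)$ and $f\in L^{1}(\mu)$, then
$$\frac{\sum_{n\leq K}g(n)f(\tau^{n}x)}{\sum_{n\leq K}g(n)}
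\longrightarrow\int_{X}f\,d\mu\quad\text{for almost every }x.$$
We deduce this directly from Birkhoff's theorem and two elementary
counting lemmas, both proved in full. The main observation is that $g(n)$
is at most a constant times $\sum_{p\leq n}1/p$, plus a nonnegative
error $h(n)$ with $\sum_{n}h(n)/n<\infty$.
\end{abstract}

\section{Introduction}

Answering a question of C.~Cuny and M.~Weber \cite{CW}, who had treated
$L^{p}$ for $p>1$, Z.~Buczolich \cite{B} proved the pointwise ergodic
theorem in $L^{1}$ with the weights $\omega$ and $\Omega$. Here $\omega(n)$
is the number of primes dividing $n$, and $\Omega(n)$ is the number of prime
powers $p^{j}$, $j\geq1$, dividing $n$. The purpose of this note is to give
a short elementary proof of his theorem.

Throughout, $g$ is either $\omega$ or $\Omega$, and $\tau$ is an ergodic
measure preserving transformation, not necessarily invertible, of a
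probability space $(X,\cA,\mu)$. For $K\geq2$ and $f\in L^{1}(\mu)$ write
$S_{g,K}=\sum_{n\leq K}g(n)$ and
$$\cM_{g,K}f(x)=\frac{1}{S_{g,K}}\sum_{n=1}^{K}g(n)f(\tau^{n}x),\qquad
A_{K}f(x)=\frac1K\sum_{n=1}^{K}f(\tau^{n}x).$$
Birkhoff's theorem (see \cite{P}) says that $A_{K}f\to\int_{X}f\,d\mu$
almost everywhere for every $f\in L^{1}(\mu)$. Buczolich's result,
Theorem~\ref{main} below, is the same statement for $\cM_{g,K}f$.
Birkhoff's theorem is the only result that we quote in proving it.

The only earlier proof known to us is that of \cite{B}. It uses an estimate
of Hal\'asz and Norton for $\sum_{n\leq K}1.9^{\Omega(n)}$ to bound moments
of order $\lfloor\log\log K\rfloor$. A rearrangement inequality and a
covering argument turn these bounds into a weak maximal inequality on the
integers. Transference, Banach's principle and the theorem of Cuny and Weber
then give convergence.

From \cite{B} we keep the idea that an exponential moment controls the large
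values of $\Omega$. We use it, however, to bound the weight itself by a
slowly growing main term plus a summable error (Lemma~\ref{major}). For this
a crude moment bound, obtained by counting divisors, is enough, and the
other steps just listed are no longer needed. The weak maximal inequality of
\cite{B} comes out as a by-product (Proposition~\ref{weak}).

The remaining ingredients are known. Comparing $\cM_{g,K}f$ with $A_{K}f$
through the variance of $g$ is how Cuny and Weber \cite[Section~2]{CW}
handle bounded $f$, and the variance computation is Tur\'an's \cite{Tu}.
Truncating $f$ is the usual way of reaching $L^{1}$ when the weights are
bounded; see \cite{LOT} for background on weighted theorems. Disposing of a
summable error by termwise integration is also standard; compare \cite{AJR}.
For additive weights and independent identically distributed variables, see
Berkes and Weber \cite{BW}, Fukuyama and Komatsu \cite{FK}, and Tenenbaum
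\cite{Te}.

\section{Preliminary results}

The letters $p$ and $q$ denote primes. Put $E(K)=\sum_{p\leq K}1/p$. By
convexity, $4^{-t}\leq1-t$ for $0\leq t\leq1/2$. So Euler's product argument
gives, for every $K\geq1$,
\begin{equation}\label{euler}
\log(K+1)\leq\sum_{n\leq K}\frac1n
\leq\prod_{p\leq K}\Big(1-\frac1p\Big)^{-1}\leq4^{E(K)}.
\end{equation}
In particular $E(K)\to\infty$.

The first lemma, due to Tur\'an \cite{Tu}, says that $g$ is close to $E(K)$
on average.

\begin{lemma}\label{turan}
As $K\to\infty$,
$$\delta_{K}:=\frac{1}{KE(K)}\sum_{n\leq K}|g(n)-E(K)|\to0,
\quad\text{and hence}\quad\frac{S_{g,K}}{KE(K)}\to1.$$
\end{lemma}

\begin{proof}
Write $E=E(K)$. Counting multiples, we have
\begin{align*}
\sum_{n\leq K}\omega(n)
&=\sum_{p\leq K}\Big\lfloor\frac Kp\Big\rfloor\geq K(E-1),\\
\sum_{n\leq K}\omega(n)^{2}
&=\sum_{p\leq K}\Big\lfloor\frac Kp\Big\rfloor
+\sum_{\substack{p,q\leq K\\ p\neq q}}\Big\lfloor\frac K{pq}\Big\rfloor
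\leq K(E+E^{2}).
\end{align*}
Expanding the square gives $\sum_{n\leq K}(\omega(n)-E)^{2}\leq3KE$, so
$\sum_{n\leq K}|\omega(n)-E|\leq K\sqrt{3E}$ by the Cauchy--Schwarz
inequality. Moreover,
$$\sum_{n\leq K}|\Omega(n)-\omega(n)|
=\sum_{p}\sum_{j\geq2}\Big\lfloor\frac K{p^{j}}\Big\rfloor
\leq K\sum_{p}\frac1{p(p-1)}\leq K.$$
Thus $\delta_{K}\leq(\sqrt{3E}+1)/E\to0$ for both choices of $g$.
\end{proof}

The second lemma is what allows $f$ to be merely integrable.

\begin{lemma}\label{major}
There is a function $h:\N\to[0,\infty)$ such that
$$H:=\sum_{n=1}^{\infty}\frac{h(n)}{n}<\infty
\quad\text{and}\quad g(n)\leq32E(n)+h(n)\ \text{ for all }n\geq1.$$
\end{lemma}

\begin{proof}
Take $h(n)=4\cdot2^{\Omega(n)/4}/\log^{4}(n+1)$. By \eqref{euler}, and since
$2^{t}\geq t$ for all real $t$,
$$h(n)\geq4\cdot2^{\Omega(n)/4-8E(n)}\geq\Omega(n)-32E(n)\geq g(n)-32E(n).$$
To see that $H$ is finite, write $n=sc^{2}$ with $s$ squarefree. There are
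exactly $2^{\Omega(s)}$ ordered factorizations $s=ab$, and
$2^{\Omega(c)}\leq c$. Therefore
$$2^{\Omega(n)/4}=2^{\Omega(s)/4}\,2^{\Omega(c)/2}
\leq2^{\Omega(s)}\sqrt c=\sum_{ab=s}\sqrt c.$$
Since $n=abc^{2}$ and $a,b\leq n$, it follows that
\[
\frac H4\leq\sum_{a,b,c\geq1}
\frac{\sqrt c}{abc^{2}\log^{2}(a+1)\log^{2}(b+1)}
=\Big(\sum_{a\geq1}\frac1{a\log^{2}(a+1)}\Big)^{2}
\sum_{c\geq1}\frac1{c^{3/2}},
\]
and both series on the right converge.
\end{proof}

\section{Main result}

\begin{theorem}[Buczolich \cite{B}]\label{main}
Let $g=\omega$ or $g=\Omega$, let $\tau$ be an ergodic measure preserving
transformation of a probability space $(X,\cA,\mu)$, and let
$f\in L^{1}(\mu)$. Then, as $K\to\infty$,
$$\cM_{g,K}f(x)\to\int_{X}f\,d\mu\quad\text{for almost every }x\in X.$$
\end{theorem}

\begin{proof}
With $h$ from Lemma~\ref{major}, put
\begin{equation}\label{F}
F(x)=\sum_{n=1}^{\infty}\frac{h(n)}{n}\,|f(\tau^{n}x)|.
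\end{equation}
Termwise integration gives $\int_{X}F\,d\mu=H\|f\|_{1}$, so $F$ is finite
almost everywhere. For $m\in\N$ let $f_{m}=\max(|f|-m,0)$. Discarding a null
set, we fix a point $x$ at which $F(x)<\infty$ and the conclusion of
Birkhoff's theorem holds for $f$ and for every $f_{m}$.

Let $K\geq2$ and $E=E(K)$. For $n\leq K$, Lemma~\ref{major} gives
$$|g(n)-E|\leq\max(g(n),E)\leq32E+h(n).$$
Since $|f|\leq m+f_{m}$ and $f_{m}\leq|f|$, we get
$$|g(n)-E|\,|f|\leq m\,|g(n)-E|+32E\,f_{m}+h(n)\,|f|.$$
Evaluate this at $\tau^{n}x$, sum over $n\leq K$ and divide by $KE$. Using
$1/K\leq1/n$ in the last term, we obtain
\begin{equation}\label{key}
\Big|\frac{S_{g,K}}{KE(K)}\,\cM_{g,K}f(x)-A_{K}f(x)\Big|
\leq m\,\delta_{K}+32A_{K}f_{m}(x)+\frac{F(x)}{E(K)}.
\end{equation}
As $K\to\infty$ we have $\delta_{K}\to0$ and $E(K)\to\infty$, so the right
side tends to $32\int_{X}f_{m}\,d\mu$. By dominated convergence this is
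arbitrarily small for large $m$. The left side of \eqref{key} does not
depend on $m$, so it tends to $0$. Since $S_{g,K}/(KE(K))\to1$ and
$A_{K}f(x)\to\int_{X}f\,d\mu$, the theorem follows.
\end{proof}

We did not need the weak maximal inequality of \cite{B}, but
Lemma~\ref{major} also reduces it at once to the classical one.

\begin{proposition}\label{weak}
For all $f\in L^{1}(\mu)$ and $\lambda>0$,
$$\mu\Big\{\sup_{K\geq2}|\cM_{g,K}f|>\lambda\Big\}
\leq(128+8H)\frac{\|f\|_{1}}{\lambda}.$$
\end{proposition}

\begin{proof}
For $K\geq2$ we have $E(K)\geq1/2$ and
$S_{g,K}\geq\sum_{p\leq K}\lfloor K/p\rfloor\geq KE(K)/2$. Hence, by
Lemma~\ref{major} and with $F$ as in \eqref{F},
$$|\cM_{g,K}f|\leq64A_{K}|f|+4F.$$
The maximal ergodic theorem (see \cite{P}) states that
$\mu\{\sup_{K}A_{K}|f|>t\}\leq\|f\|_{1}/t$ for $t>0$. Apply it with
$t=\lambda/128$, and add Markov's bound
$\mu\{F>\lambda/8\}\leq8H\|f\|_{1}/\lambda$.
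\end{proof}

\end{document}
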